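\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\Mov}{\mathrm{Mov}}
\newcommand{\Bir}{\mathsf{Bir}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\lift}[1]{\langle #1\rangle}
\DeclareMathOperator{\artanh}{artanh}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem*{mcor}{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Dynamical degrees on hyperk\"ahler manifolds]{Dynamical degrees of birational transformations of hyperk\"ahler manifolds}
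\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a birational transformation of a projective hyperk\"ahler manifold of dimension $2n$, with first dynamical degree $\lambda>1$. For automorphisms, Oguiso proved that $\lambda_p=\lambda^p$ for $p\leq n$. We determine exactly when this formula holds for $f$: it does if and only if an iterate of $f$ is conjugate to an automorphism of a hyperk\"ahler manifold, and otherwise $\lambda_n<\lambda^n$. For the known deformation types, we then show that $f$ is still cohomologically hyperbolic when the walls crossed by its axis are far from the other walls. In Picard number two, this answers a question of L.~Wang for all but finitely many Picard lattices in each type.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Dynamical degrees}
Let $f$ be a birational transformation of a complex projective manifold of dimension $d$, and let $A$ be an ample class. The \textbf{dynamical degrees} of $f$ are the limits
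\[
\lambda_p(f)=\lim_{k\to\infty}\big((f^k)^*(A^p)\cdot A^{d-p}\big)^{1/k},\qquad 0\leq p\leq d.
\]
They are invariant under birational conjugacy, they form a log-concave sequence, and the logarithm of the largest one bounds the topological entropy from above \cite{DS,Dang}. The map $f$ is \textbf{cohomologically hyperbolic} if one of them is strictly larger than all the others. This property has strong consequences. For instance, Xie proved that it implies the Zariski density of periodic points \cite[Thm.~7.1]{Xie}. It is hard to check, because pull-back by $f$ in intermediate codimension is not compatible with iteration.

In this article, $X$ is a projective \textbf{hyperk\"ahler manifold}: it is simply connected, and $H^0(X,\Omega^2_X)$ is spanned by a symplectic form $\sigma$. We write $\dim X=2n$. Every $f\in\Bir(X)$ acts on the N\'eron--Severi group $\NS(X)$ by an isometry of the Beauville--Bogomolov form $q$, and $\lambda_1(f)$ is the spectral radius of this isometry. We call $f$ \textbf{loxodromic} if $\lambda_1(f)>1$. In that case $f^*$ has two isotropic eigenvectors $\theta^\pm$, with eigenvalues $\lambda_1(f)^{\pm1}$, in the closure of the movable cone. The geodesic joining them in the hyperbolic space defined by $q$ is the \textbf{axis} of $f$.

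\subsection{Lines on a cubic fourfold}\label{par:cubic}
Here is an example to keep in mind. Let $X$ be the variety of lines on a very general cubic fourfold containing a cubic scroll. It is a hyperk\"ahler fourfold of Picard number two. Hassett and Tschinkel \cite{HT-flops} showed that it has a birational transformation $f$ of infinite order, and that its movable cone splits into infinitely many chambers, related by flops of Lagrangian planes. So $f$ is loxodromic, and $f^k$ is a composition of flops whose number grows linearly with $k$. The degrees $\lambda_1(f)=\lambda_3(f)$ can be read off the lattice $\NS(X)$. To find $\lambda_2(f)$, one has to follow surfaces through all these flops.

\subsection{Two questions}
Oguiso \cite{Oguiso} proved that every \emph{automorphism} $f$ of a hyperk\"ahler manifold satisfies
\begin{equation}\label{eq:oguiso}
\lambda_p(f)=\lambda_{2n-p}(f)=\lambda_1(f)^p\qquad(0\leq p\leq n).
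\end{equation}
In particular, \emph{loxodromic automorphisms are cohomologically hyperbolic}. For birational transformations, the existing results concern $\lambda_1$. Lo Bianco \cite{LoBianco} showed that a loxodromic map preserves no non-trivial fibration. Denisi, Oguiso, Onorati, Rizzo and Viktorova \cite{DOORV} showed that such maps exist on a dense set of fibers of any non-isotrivial polarized family with $b_2\geq 6$. Two questions remain.
\begin{enumerate}[(1)]
\item Which loxodromic birational transformations satisfy \eqref{eq:oguiso}?
\item Is every loxodromic birational transformation cohomologically hyperbolic?
\end{enumerate}
The second one is recorded as open by L.~Wang \cite{Wang}. It would have a positive answer if \eqref{eq:oguiso} always held. We answer the first question completely, and the second one in part.

\subsection{Results}
\subsubsection{Oguiso's formula}
A \textbf{model} of $X$ is a projective hyperk\"ahler manifold together with a birational map from $X$.

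\begin{mthm}\label{mthm:rigidity}
Let $f$ be a loxodromic birational transformation of a projective hyperk\"ahler manifold $X$ of dimension $2n$. The following properties are equivalent:
\begin{enumerate}[\em (a)]
\item $\lambda_n(f)=\lambda_1(f)^n$;
\item $f$ satisfies \eqref{eq:oguiso};
\item there is a model of $X$ on which both $\theta^+$ and $\theta^-$ are nef;
\item a positive iterate of $f$ induces an automorphism of a model of $X$.
\end{enumerate}
When they fail, $\lambda_n(f)<\lambda_1(f)^n$, and the topological entropy of $f$ is less than $n\log\lambda_1(f)$.
\end{mthm}

There is no assumption on the deformation type or on the Picard number. For the map of \S\ref{par:cubic}, we get $\lambda_2(f)<\lambda_1(f)^2$.

\subsubsection{Hyperbolicity}
By Theorem~\ref{mthm:rigidity}, Oguiso's formula gives no new case of the second question. We now assume that $X$ is of \textbf{known type}, that is, of deformation type $\mathrm{K3}^{[n]}$, $\mathrm{Kum}_n$, $\mathrm{OG6}$ or $\mathrm{OG10}$, with $n\geq2$. The ample cones of the models of $X$ are then chambers of a locally finite arrangement of hyperplanes in hyperbolic space, the \textbf{walls} (see \S\ref{par:walls}). If the axis of $f$ crosses a wall transversally at a point $z$, consider the distance from $z$ to the union of the other walls. The \textbf{separation} $\tau(f)$ is the infimum of these distances; it is $+\infty$ if the axis crosses no wall.

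\begin{mthm}\label{mthm:hyperbolic}
For each known deformation type there is a constant $\tau_0>0$ with the following property. If $X$ is projective of this type, and $f\in\Bir(X)$ is loxodromic with $\tau(f)>\tau_0$, then
\[
\frac{\lambda_n(f)}{\lambda_{n-1}(f)}=\frac{\lambda_n(f)}{\lambda_{n+1}(f)}\geq \lambda_1(f)^{1-\tau_0/\tau(f)}>1 .
\]
In particular, $f$ is cohomologically hyperbolic.
\end{mthm}

\begin{mcor}
For each known deformation type there is a finite set of lattices with the following property. Let $X$ be projective of this type, of Picard number two, with $\NS(X)$ not in this set. Then every loxodromic $f\in\Bir(X)$ is cohomologically hyperbolic, and its periodic points are Zariski dense.
\end{mcor}

In every even dimension $\geq4$, this applies to infinitely many families of maps that do not satisfy Oguiso's formula (see Section~\ref{sec:examples}). To our knowledge, the second question had not been answered for any such map.

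\subsection{About the proofs}
Each point $\alpha_t$ of the axis is nef on some model, so it defines a nef class $A_t$ on all sufficiently high blow-ups of $X$. The map $f$ acts by a translation of the parameter $t$. The path $(A_t)$ solves $A''=A$ inside each chamber, and it bends in a concave way at each wall.

Under property (a), certain limits of intersection numbers of the $A_t$ are both monotone and periodic, hence constant. This puts us in the equality case of the Khovanskii--Teissier inequality, which forbids any bending. Theorem~\ref{mthm:rigidity} follows.

For Theorem~\ref{mthm:hyperbolic} we bound the bending. Let $H(t)$ be the degree of a movable curve class with respect to $A_t$. For formal reasons $H'/H$ stays in $[-1,1]$, so it drops by at most $2$ at a wall. The main point is that at an isolated wall it drops by at most some uniform $\kappa<2$. To prove this, we deform the flop until each side carries a Lagrangian fibration, and we apply the following result, valid for all deformation types.

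\begin{mthm}\label{mthm:transverse}
Let $\pi\colon X\to B$ and $\pi'\colon X'\to B'$ be Lagrangian fibrations on two birational projective hyperk\"ahler manifolds. Assume that the isotropic classes which they define are not proportional. Then the rational map $(\pi,\pi')\colon X\dashrightarrow B\times B'$ is generically finite.
\end{mthm}

When $X=X'$ this is immediate from Fujiki's relation. In general that relation is not enough, since the intersections which it counts might all be absorbed by the indeterminacy locus.

\subsection{Plan}
Section~\ref{sec:models} collects the known results that we use, and introduces the path $(A_t)$. Theorems~\ref{mthm:rigidity} and~\ref{mthm:transverse} are proved in Sections~\ref{sec:rigidity} and~\ref{sec:transverse}. Section~\ref{sec:flop} contains the estimate at a wall. Theorem~\ref{mthm:hyperbolic} and its corollary are deduced in Section~\ref{sec:hyperbolic}, and examples are given in Section~\ref{sec:examples}.

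\subsection{Comments}
\begin{enumerate}[ --]
\item We do not settle the second question in general. It remains open when $\tau(f)\leq\tau_0$, and we do not compute $\tau_0$. In particular, we do not decide it for the map of \S\ref{par:cubic}.
\item The restriction to known types is used only through the inequality $b_2\geq6$ and properties (H3) and (H4) below.
\item Several ideas come from earlier work. The use of classes on all blow-ups to study degree growth follows Dang and Favre \cite{DF}. The link between gaps in the dynamical degrees and three-term inequalities for pull-backs of a divisor is due to Xie \cite{Xie}. Lesieutre \cite{Lesieutre} used an infinite periodic chain of flops, on a Calabi--Yau threefold, to separate two notions of numerical dimension. The way we produce subtori in Section~\ref{sec:transverse} is in the spirit of Hwang and Weiss \cite{HW}.
\item Property (d) refers to hyperk\"ahler models only. See \cite{Kuznetsova} for other notions of regularization.
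\end{enumerate}

\section{Birational models and hyperbolic geometry}\label{sec:models}

\subsection{Models}
The form $q$ has signature $(3,b_2-3)$ on $H^2(X,\R)$, and it satisfies Fujiki's relation $\alpha^{2n}=c_X\,q(\alpha)^n$ with $c_X>0$. Its restriction to $N^1(X)=\NS(X)\otimes\R$ has exactly one positive direction. Let $\Pos\subset N^1(X)$ be the component of $\{q>0\}$ that contains the ample classes. Let $\Hyp=\Pos\cap\{q=1\}$, with the distance given by $\cosh d(\alpha,\beta)=q(\alpha,\beta)$. We denote by $\Mov$ the intersection of $\Pos$ with the closed movable cone; it is convex.

\begin{enumerate}
\item[(H1)] A birational map between hyperk\"ahler manifolds is an isomorphism in codimension one, and induces a Hodge isometry on $H^2(\,\cdot\,,\Z)$ \cite{Huybrechts}. We use it to identify the cohomology groups $H^2$ of all models.
\item[(H2)] Every class in $\Mov$ is nef on at least one model, and on only finitely many models up to isomorphisms compatible with the maps from $X$ \cite{BCHM,HT-moving}.
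\end{enumerate}

\subsection{Walls}\label{par:walls}
Fix a known deformation type; then $b_2\geq7$. The next two facts are not needed for Theorems~\ref{mthm:rigidity} and~\ref{mthm:transverse}.

\begin{enumerate}
\item[(H3)] There is a set $\Sigma\subset H^2(X,\Z)$ of primitive classes, invariant under parallel transport and under birational maps, such that the ample cone of every model is a connected component of
\[
\Pos\setminus\bigcup_{\ell\in\Sigma\cap\NS(X)}\ell^\perp .
\]
Moreover, $-R\leq q(\ell)<0$ on $\Sigma$, for an integer $R$ that depends only on the deformation type \cite{AV15,AV17}.
\item[(H4)] Every non-zero nef class $p\in\NS(X)\otimes\Q$ with $q(p)=0$ is the pull-back of an ample class by a Lagrangian fibration \cite{BM,Markman-Lagr,Matsushita-iso,Yoshioka,MR,MO}.
\end{enumerate}
The elements of $\Sigma\cap\NS(X)$ are the \textbf{wall classes}, and the sets $\ell^\perp\cap\Hyp$ are the walls. They form a locally finite family because $q$ is bounded on $\Sigma$.

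\subsection{Classes on blow-ups}
Let $\cN$ be the direct limit, under pull-back, of the spaces $N^1(W)$, where $W$ runs over the smooth projective varieties birational to $X$. Intersection numbers make sense in $\cN$, and so do nef, big and pseudo-effective classes. The group $\Bir(X)$ acts linearly on $\cN$ and preserves all of these. We write $\xi\leq\eta$ when $\eta-\xi$ is pseudo-effective. Then $\xi\cdot\gamma\leq\eta\cdot\gamma$ for every product $\gamma$ of $2n-1$ nef classes.

We need three inequalities for nef classes $\xi,\eta,\zeta$. The first is the Khovanskii--Teissier inequality
\begin{equation}\label{eq:KT}
(\xi^{2n-1}\eta)^{2n}\geq(\xi^{2n})^{2n-1}(\eta^{2n}).
\end{equation}
If $\xi$ and $\eta$ are big, equality holds only when they are proportional \cite[Thm.~D]{BFJ}. The second is Siu's inequality \cite[Thm.~2.2.15]{Lazarsfeld}: if $\eta$ is big, then
\begin{equation}\label{eq:siu}
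\xi\leq 2n\,\frac{(\xi\,\eta^{2n-1})}{(\eta^{2n})}\,\eta .
\end{equation}
The third is the reverse Khovanskii--Teissier inequality \cite{JL}: if $0\leq k\leq m\leq 2n$ and $\gamma$ is a product of $2n-m$ nef classes, then
\begin{equation}\label{eq:RKT}
(\eta^m\gamma)\,(\xi^k\zeta^{m-k}\gamma)\leq\binom mk(\xi^k\eta^{m-k}\gamma)\,(\eta^k\zeta^{m-k}\gamma).
\end{equation}
(The cited statement is the case $\gamma=1$, on a projective variety of dimension $m$. Apply it to a general complete intersection of ample divisors and pass to the limit.)

The negativity lemma will be used in the following form.
\begin{enumerate}
\item[(N)] If $\varpi\colon W\to X'$ is a birational morphism onto a model and $\xi\in N^1(W)$ is nef, then $\varpi^*\varpi_*\xi-\xi$ is the class of an effective $\R$-divisor.
\end{enumerate}
By (H1), the class $\varpi_*\xi\in N^1(X)$ is the same for all models dominated by $W$.

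For $\alpha\in\Mov$, let $\lift{\alpha}\in\cN$ be the pull-back of $\alpha$ from a model on which it is nef. Applying (N) in both directions shows that it does not depend on the choice of this model. The class $\lift\alpha$ is nef and big, and $\lift{\alpha}^{2n}=c_Xq(\alpha)^n$. Applying (N) to $\lift\alpha+\lift\beta$, with a model on which $\alpha+\beta$ is nef, we get
\begin{equation}\label{eq:superadd}
\lift{\alpha+\beta}\geq\lift\alpha+\lift\beta\qquad(\alpha,\beta\in\Mov).
\end{equation}

\subsection{The axis}\label{par:axis}
Let $f$ be loxodromic, and set $\lambda=\lambda_1(f)$, $\lambda_p=\lambda_p(f)$ and $L=\log\lambda$. The eigenvectors $\theta^\pm$ are limits of $\lambda^{-k}(f^{\pm k})^*A$ with $A$ ample, so they lie in the closed movable cone. Normalize them by $q(\theta^+,\theta^-)=1/2$, and put
\[
\alpha_t=e^t\theta^++e^{-t}\theta^-\in\Mov\cap\Hyp,\qquad A_t=\lift{\alpha_t}\in\cN .
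\]
Then $t\mapsto\alpha_t$ parametrizes the axis at unit speed, and $f^*A_t=A_{t+L}$. Since $A_0$ is nef and big, it can be used to compute the dynamical degrees:
\begin{equation}\label{eq:degrees}
d_p(k):=A_{kL}^p\,A_0^{2n-p}=A_{t+kL}^p\,A_t^{2n-p}\quad(t\in L\Z),\qquad \lambda_p=\lim_{k\to\infty}d_p(k)^{1/k}.
\end{equation}

\begin{lem}\label{lem:concave}
For $s<t<u$ we have
\[
\sinh(u-s)\,A_t\geq\sinh(u-t)\,A_s+\sinh(t-s)\,A_u .
\]
Moreover, $A_s\leq e^{|s-t|}A_t$ for all $s$ and $t$.
\end{lem}

\begin{proof}
The first relation is an equality for the classes $\alpha_s,\alpha_t,\alpha_u$, so it follows from \eqref{eq:superadd}. Drop the term in $A_s$, divide by $\sinh(t-s)$ and let $s\to-\infty$: this gives $A_u\leq e^{u-t}A_t$. The case of an earlier time is symmetric.
\end{proof}

\begin{lem}\label{lem:symmetry}
We have $\lambda_p=\lambda_{2n-p}$ for all $p$. Consequently $\lambda_{n-1}\leq\lambda_n\leq\lambda^n$.
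\end{lem}

\begin{proof}
Let $\omega$ be the Ricci-flat K\"ahler form in an ample class. After scaling $\sigma$, every tangent space has a unitary basis in which $\sigma$ is the standard symplectic form. Let $g\in\Bir(X)$. It preserves the total volume of $(\sigma\bar\sigma)^n$, so it multiplies $\sigma$ by a constant of modulus $1$. Hence, on the open set $U$ where $g$ is an isomorphism, the singular values of its differential come in pairs $(s,s^{-1})$. It follows that
\[
g^*\omega^p\wedge\omega^{2n-p}=g^*\omega^{2n-p}\wedge\omega^p\quad\text{on }U.
\]
Integrating over $U$, with $g=f^k$, gives the symmetry. The two inequalities then follow from log-concavity.
\end{proof}

\section{Rigidity of Oguiso's formula}\label{sec:rigidity}

We keep the notation of \S\ref{par:axis}. Set
\[
B_t^+=e^{-t}A_t,\qquad B_t^-=e^{-t}A_{-t},\qquad N_t=\frac{A_t+A_{-t}}{2\cosh t}=\frac{B_t^++B_t^-}{1+e^{-2t}} .
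\]
By Lemma~\ref{lem:concave}, $B_t^+$ and $B_t^-$ are non-increasing in $t$. They satisfy
\begin{equation}\label{eq:equivariance}
f^*B_t^\pm=\lambda^{\pm1}B^\pm_{t\pm L}.
\end{equation}
For $0\leq s<t$, apply Lemma~\ref{lem:concave} to the triples $(-t,s,t)$ and $(-t,-s,t)$, and add the two inequalities. This gives
\begin{equation}\label{eq:N}
N_t\leq N_s\leq N_0=A_0 .
\end{equation}

\subsection{Limits of intersection numbers}
By monotonicity, the following limits exist as $t,t'\to+\infty$:
\begin{align*}
M_{a,b}&=\lim\,(B_t^+)^a(B_{t'}^-)^b&&(a+b=2n),\\
H_{a,b}(u)&=\lim\,(B_t^+)^a(B_{t'}^-)^bA_u&&(a+b=2n-1).
\end{align*}
We write $M=M_{n,n}$.

\begin{lem}\label{lem:limits}
Both $N_t^{2n}$ and $N_t^{2n-1}A_0$ converge to $\binom{2n}{n}M$ as $t\to+\infty$.
\end{lem}

\begin{proof}
By \eqref{eq:equivariance}, $M_{a,b}=\lambda^{a-b}M_{a,b}$. So $M_{a,b}=0$ unless $a=b$, and the first limit follows from the binomial formula.

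In the same way, $H_{a,b}(u)=\lambda^{a-b}H_{a,b}(u+L)$. Lemma~\ref{lem:concave} gives
\[
\lambda^{-1}H_{a,b}(u)\leq H_{a,b}(u+L)\leq\lambda H_{a,b}(u),
\]
so $H_{a,b}=0$ unless $|a-b|=1$.

Now consider the function
\[
u\longmapsto e^uH_{n,n-1}(u)=\lim\,(B_t^+)^n(B_{t'}^-)^{n-1}B^-_{-u}.
\]
It is $L$-periodic and non-decreasing, hence constant. Its limit at $-\infty$ is the infimum of $(B_t^+)^n(B_{t'}^-)^{n-1}B^-_{t''}$ over all $t,t',t''$, which is $M$. Therefore $H_{n,n-1}(0)=M$. By symmetry, $H_{n-1,n}(0)=M$. Thus $N_t^{2n-1}A_0$ converges to $2\binom{2n-1}{n}M=\binom{2n}{n}M$.
\end{proof}

\begin{lem}\label{lem:M}
If $\lambda_n=\lambda^n$, then $M>0$.
\end{lem}

\begin{proof}
Apply \eqref{eq:RKT} with $m=2n$, with exponent $n$, and with $\xi=A_{(j+k)L}$, $\eta=A_{kL}$, $\zeta=A_0$. We get $d_n(j+k)\leq C\,d_n(j)\,d_n(k)$, where $C=\binom{2n}{n}/c_X$. By Fekete's lemma, $C\,d_n(k)\geq\lambda_n^k$ for all $k\geq1$. Hence
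\[
M=\lim_{k\to\infty}\,(B^+_{kL})^n(B^-_{kL})^n=\lim_{k\to\infty}\lambda^{-2kn}d_n(2k)\geq C^{-1}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{mthm:rigidity}}
Assume (a), and let $V=\binom{2n}{n}M$, which is positive by Lemma~\ref{lem:M}. Apply \eqref{eq:KT} to $N_t$ and $A_0$, and let $t\to+\infty$. By Lemma~\ref{lem:limits} we get $V^{2n}\geq V^{2n-1}A_0^{2n}$, that is, $V\geq A_0^{2n}$. On the other hand, \eqref{eq:N} gives, for every $s\geq0$,
\[
V\leq N_s^{2n}\leq N_s^{2n-1}A_0\leq A_0^{2n}.
\]
So all these numbers are equal. By the equality case of \eqref{eq:KT}, $N_s=A_0$.

Let $X'$ be a model on which $\alpha_0$ is nef. Let $\varpi\colon W\to X'$ be a birational morphism such that $A_s$ and $A_{-s}$ are defined on $W$. By (N), the classes $\varpi^*\alpha_s-A_s$ and $\varpi^*\alpha_{-s}-A_{-s}$ are effective. Their sum is $2\cosh(s)(A_0-N_s)=0$, so both vanish. Therefore $\alpha_s$ and $\alpha_{-s}$ are nef on $X'$. Letting $s\to+\infty$, we obtain (c).

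Assume (c), and let $\varphi\colon X\dashrightarrow X'$ be the corresponding model. Since $\theta^\pm$ are eigenvectors of $f^*$, they are nef on each of the models $(X',\varphi\circ f^k)$, and so is $\alpha_0$. By (H2), two of these models are isomorphic. This means that $\varphi\circ f^k\circ\varphi^{-1}$ is an automorphism for some $k\geq1$, which is (d).

Property (d) implies (b) by Oguiso's theorem, because dynamical degrees are invariant under conjugacy and $\lambda_p(f^k)=\lambda_p(f)^k$. Clearly (b) implies (a).

Finally, Lemma~\ref{lem:symmetry} and log-concavity show that $\lambda_n$ is the largest dynamical degree, and that $\lambda_n\leq\lambda^n$. The last sentence of the theorem therefore follows from the upper bound for the entropy in \cite{DS}. \qed

\medskip

For known types, property (c) can be read on the walls.

\begin{lem}\label{lem:nowall}
If $X$ is of known type, then \emph{(c)} holds if and only if the axis crosses no wall transversally.
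\end{lem}

\begin{proof}
By (H3), a nef cone lies on one side of each wall, so (c) rules out crossings. Conversely, suppose that there is no crossing. For each wall class $\ell$, the function $t\mapsto q(\alpha_t,\ell)$ is a combination of $e^t$ and $e^{-t}$ which does not change sign. So it vanishes either identically or nowhere. Hence a nef cone which contains $\alpha_0$ contains the whole axis.
\end{proof}

\section{Pairs of Lagrangian fibrations}\label{sec:transverse}

Let $\pi\colon X\to B$ be a Lagrangian fibration. The base has dimension $n$, the general fiber $F=\pi^{-1}(b)$ is a Lagrangian abelian variety, and pull-backs of ample classes are isotropic \cite{Matsushita}. For $a\in T_b^*B$, the equation $\sigma(v_a,\cdot)=\pi^*a$ defines a holomorphic vector field $v_a$ along $F$. It is tangent to $F$, hence translation invariant.

\begin{proof}[Proof of Theorem~\ref{mthm:transverse}]
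Let $U\subset X$ be the open set on which $X\dashrightarrow X'$ is an isomorphism. Its complement has codimension $\geq2$. Let $\phi\colon U\to B'$ be the map induced by $\pi'$; its general fibers are Lagrangian for $\sigma$. Suppose, for a contradiction, that $\Phi=(\pi,\phi)$ has generic rank $2n-k$ with $k\geq1$. Choose a dense Zariski open set $U_0\subset U$ on which $\pi$ and $\phi$ are submersions, and on which $\Phi$ is a submersion onto a smooth locally closed subvariety $I\subset B_{\rm reg}\times B'_{\rm reg}$.

\smallskip
\textbf{Step 1.--} \emph{The fibers of $\Phi$ are flat in the fibers of $\pi$.}

Let $x\in U_0$ and $\Phi(x)=(b,b')$. The kernel of $d_x\pi$ is Lagrangian, so a vector $v$ belongs to it if and only if $\sigma(v,\cdot)\in\pi^*T_b^*B$. The same holds for $\phi$. Hence $v\in\ker d_x\Phi$ if and only if
\[
\sigma(v,\cdot)=\pi^*a=\phi^*a'
\]
for some covectors $a$ and $a'$. The relation $\pi^*a=\phi^*a'$ says that $(a,-a')$ is conormal to $I$. Let $K(b,b')\subset T_b^*B$ be the projection of the conormal space of $I$ at $(b,b')$. We have shown that
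\[
\ker d_x\Phi=\{v_a(x)\;;\;a\in K(b,b')\}.
\]
Let $F$ be a general fiber of $\pi$. In the translation invariant trivialization of $TF$, the subspace above depends only on $\Phi(x)$. So each component of a fiber of $\Phi$ in $F\cap U_0$ has a constant tangent space. Its closure is therefore a translate of a $k$-dimensional abelian subvariety of $F$.

\smallskip
\textbf{Step 2.--} \emph{Conclusion.}

There are only countably many abelian subvarieties $T\subset F$. The Zariski closed subsets
\[
\{x\in F\cap U_0\;;\;\ker d_x\Phi=\mathrm{Lie}\,T\}
\]
cover $F\cap U_0$, so one of them is all of it. For this $T$, the rational map $\phi|_F$ factors through $F/T$.

Let $h$ and $h'$ be very ample classes on $B$ and $B'$, and put $p=\pi^*h$ and $p'=\pi'^*h'$. Since $F$ is general, $F\setminus U$ has codimension $\geq2$ in $F$. Thus $p'|_F$ is the class of the closure of the preimage, under $\phi|_F$, of a general member of $|h'|$. This divisor comes from $F/T$, which has dimension less than $n$. So $(p'|_F)^n=0$.

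However, $(p'|_F)^n$ is a positive multiple of $p^np'^n$, computed on $X$. By Fujiki's relation this is a positive multiple of $q(p,p')^n$. And $q(p,p')>0$, because $p$ and $p'$ are non-proportional isotropic classes in the closure of $\Pos$. This is a contradiction.
\end{proof}

\section{A uniform estimate for flops}\label{sec:flop}

Fix a known deformation type. Let $z\in\Hyp$ be a point on a wall $\ell^\perp$, and set $r=-q(\ell)$ and $\nu=\ell/\sqrt r$. We call $z$ a \textbf{flop point of radius $\tau$} if
\begin{itemize}
\item the open ball of radius $\tau$ around $z$ meets no other wall, and
\item its two open halves lie in the ample cones of two models $X^+$ and $X^-$, where $X^\pm$ is the one on which $z\pm x\nu$ is ample for small $x>0$.
\end{itemize}
Denote by $\varpi_\pm^*\colon N^1(X)\to\cN$ the pull-back from $X^\pm$. These two maps agree on $\ell^\perp$, since a non-empty open subset of $\ell^\perp$ is nef on both models. Put
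\[
E=\varpi_-^*\nu-\varpi_+^*\nu .
\]
This class is effective, by (N). For $0\leq x<\tanh\tau$, the class
\begin{equation}\label{eq:Dx}
D_x:=2\lift z-xE=\varpi_+^*(z+x\nu)+\varpi_-^*(z-x\nu)
\end{equation}
is nef.

\begin{pro}\label{pro:flop}
There are constants $\tau_1>0$ and $0<\kappa<2$, depending only on the deformation type, such that $E\leq\kappa\lift z$ at every flop point of radius $\tau_1$.
\end{pro}

The proof rests on the polynomial $P(x)=D_x^{2n}$. We show that only finitely many such polynomials occur, and that they are positive at $x=1$.

\subsection{Deforming the flop}
Let $\Gamma\subset X^-\times X^+$ be the graph of the birational map between the two models. From now on $\ell^\perp$ is taken in the whole of $H^2$. Let $\mathcal Q$ be the quadric $\{q=0\}$ in $\PP(\ell^\perp\otimes\C)$.

\begin{lem}\label{lem:deform}
There are a neighborhood $S$ of the period of $X$ in $\mathcal Q$, and deformations $(X^\pm_s)_{s\in S}$ of $X^\pm$, with the following properties.
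\begin{enumerate}[\em (1)]
\item The period of $X_s^\pm$ is $s$.
\item There is a bimeromorphic map $X_s^-\dashrightarrow X_s^+$ whose graph $\Gamma_s$ has the same homology class as $\Gamma$.
\item For $y\in\ell^\perp$, the classes $\pr_-^*y$ and $\pr_+^*y$ agree on $\Gamma_s$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a rational class on the wall, close to the ray of $z$. It is nef and big on both models, hence semi-ample. It defines birational morphisms $X^\pm\to\bar X$ onto the same normal variety. A contracted curve has degree zero on an open subset of $\ell^\perp\cap N^1(X)$. So its class is a multiple of $q(\ell,\cdot)$, and the sign of this multiple is opposite on the two models.

These morphisms are small. Indeed, a prime divisor contracted on one side would be contracted on the other side too. By the negativity lemma it would be negative on the contracted curves of both sides, which is incompatible with the signs.

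We now use the results of Bakker and Lehn on symplectic varieties with a hyperk\"ahler resolution \cite[\S\S2--4]{BL}. The group $H^2(\bar X,\Q)$ is identified with the orthogonal complement of the contracted curves, which is $\ell^\perp$. The space of locally trivial deformations of $\bar X$ is smooth, and the period map identifies it with an open subset $S$ of $\mathcal Q$.

After shrinking $S$ to a ball centered at the origin, the universal family $(\bar X_s)$ is obtained by gluing finitely many open subsets of $\bar X$ along maps $g_{ij}(s)$, with $g_{ij}(0)=\mathrm{id}$. For fixed $s$, the path $u\in[0,1]\mapsto g_{ij}(us)$ is the flow of a time-dependent holomorphic vector field. This field lifts to $X^\pm$ by Hartogs' theorem, because the contractions are small. Its flow lifts too, because they are proper. The lifts are unique, so they satisfy the cocycle relation and preserve $\Gamma$.

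Gluing gives families $X_s^\pm\to\bar X_s$ and $\Gamma_s$, which are products locally over $\bar X$. In particular, $(\Gamma_s)$ is a flat family of reduced and irreducible cycles, which gives (2). Assertions (1) and (3) hold because the symplectic form and the classes in $\ell^\perp$ are pulled back from $\bar X_s$.
\end{proof}

\subsection{Finiteness}
Put $e=\pr_-^*\ell-\pr_+^*\ell$. For $0\leq k\leq2n$ and $y\in\ell^\perp\otimes\C$, set
\[
F_k(y)=\int_\Gamma(\pr_-^*y)^{2n-k}\,e^k .
\]

\begin{lem}\label{lem:finite}
We have $F_k=0$ for odd $k$, and $F_k=c_k\,q^{\,n-k/2}$ for even $k$, with $c_k\in\Q$. The polynomials $P$ attached to flop points of radius $1$, on all manifolds of the given type, form a finite set.
\end{lem}

\begin{proof}
The first assertion is a variant of Fujiki's argument. Set $a=2n-k$, and let $\sigma_s$ represent $s\in S$. The class $e$ has type $(1,1)$ on $X_s^-\times X_s^+$. If $j<a/2$, then $2(a-j)+k>2n$, so for reasons of type
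\[
\int_{\Gamma_s}(\pr_-^*\sigma_s)^{a-j}(\pr_-^*y)^j\,e^k=0\qquad\text{for all }y.
\]
Thus $F_k$ vanishes to order at least $\lceil a/2\rceil$ along an open subset of the irreducible quadric $\mathcal Q$. It is therefore divisible by $q^{\lceil a/2\rceil}$. Since $F_k$ has degree $a$, it has the stated form. As $q(z)=1$, we obtain
\begin{equation}\label{eq:P}
P(x)=\sum_{k\text{ even}}\binom{2n}{k}\,2^{2n-k}\,c_k\,r^{-k/2}\,x^k .
\end{equation}

The lattice $H^2(X,\Z)$ is fixed, and $1\leq r\leq R$. So the lattices $\ell^\perp$ have bounded discriminant, and they fall into finitely many isometry classes. Each of them therefore contains a vector $y_0$ with $q(y_0)$ non-zero and uniformly bounded. Since $F_k(y_0)$ is an integer, the coefficients of $P$ are rational numbers with uniformly bounded denominators.

Finally, for $0\leq x<\tanh1$ the class $D_x$ is nef and $D_x\leq2\lift z$. So $0\leq P(x)\leq2^{2n}c_X$ on this interval. This bounds the coefficients of $P$, and finiteness follows.
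\end{proof}

\subsection{Positivity}

\begin{lem}\label{lem:positive}
At every flop point, $P(1)>0$.
\end{lem}

\begin{proof}
The form $q$ is indefinite of rank $\geq5$ on $\ell^\perp$. By Meyer's theorem it is isotropic over $\Q$, so it represents $r$. Hence rational points are dense in the real quadric $\{w\in\ell^\perp\otimes\R\;;\;q(w)=r\}$. Choose a rational point $w$ on this quadric, close to $\sqrt r\,z$ and outside the discrete set $\frac{1}{(rR)!}H^2(X,\Z)$.

Then choose $s\in S$ close to the origin, orthogonal to $w$, and very general with this property. We have
\[
\NS(X_s^\pm)\otimes\Q=\Q\ell\oplus\Q w .
\]
Fix beforehand a small rational $\varepsilon>0$ such that $\sqrt r\,z\pm\varepsilon\ell$ is ample on $X^\pm$. K\"ahler classes form an open set in families, so $w\pm\varepsilon\ell$ is K\"ahler on $X_s^\pm$ when $w$ and $s$ are close enough. In particular, $X_s^\pm$ is projective.

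We claim that every wall class $\ell'=a\ell+bw$ of $X_s^\pm$ has $b=0$. Indeed, $ra=-q(\ell',\ell)$ is an integer. Next, $(rb)^2=(ra)^2+r\,q(\ell')$ is an integer, so the rational number $rb$ is an integer too. From
\[
0<(ra)^2-(rb)^2\leq rR
\]
we get $|rb|\leq rR$. Now $(rb)w=r\ell'-(ra)\ell$ is an integral class. If $b\neq0$, this contradicts the choice of $w$.

By (H3), the isotropic class $w\pm\ell$ is therefore nef on $X_s^\pm$. By (H4), it is the pull-back of an ample class by a Lagrangian fibration $X_s^\pm\to B^\pm$. The classes $w+\ell$ and $w-\ell$ are not proportional. So Theorem~\ref{mthm:transverse} shows that $\Gamma_s\to B^-\times B^+$ is generically finite. Using Lemma~\ref{lem:deform} and \eqref{eq:P}, we conclude that
\[
0<\int_{\Gamma_s}\big(\pr_+^*(w+\ell)+\pr_-^*(w-\ell)\big)^{2n}
=\int_\Gamma(2\,\pr_-^*w-e)^{2n}=r^nP(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:flop}]
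Let $v>0$ be the minimum of $P(1)$ over the finite set given by Lemma~\ref{lem:finite}. (If that set is empty, there is nothing to prove.) Put
\[
\delta=\min\Big(1,\ \frac{v}{n\,2^{2n+1}c_X}\Big).
\]
Choose $x\in(1-\delta/2,1)$ such that $P(x)\geq v/2$ for all these polynomials, and choose $\tau_1\geq1$ with $\tanh\tau_1>x$.

At a flop point of radius $\tau_1$, the class $D_x$ is nef and big. Moreover $\lift z\,D_x^{2n-1}\leq2^{2n-1}c_X$. So Siu's inequality \eqref{eq:siu} gives $\delta\lift z\leq D_x=2\lift z-xE$. Hence $E\leq\kappa\lift z$ with $\kappa=(2-\delta)/x<2$.
\end{proof}

\begin{eg}
Consider the flop of a single Lagrangian plane in a fourfold of type $\mathrm{K3}^{[2]}$. A line in the plane has square $-5/2$, so $E=\sqrt{5/2}\,E_0$, where $E_0$ is the exceptional divisor of the blow-up of the plane. Since $c_X=3$, $E_0^4=-6$, and $z$ is trivial on the plane, we find $P(x)=48-\frac{75}{2}x^4$. Thus $P(1)=\frac{21}{2}$.
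\end{eg}

\section{Cohomological hyperbolicity}\label{sec:hyperbolic}

With $\tau_1$ and $\kappa$ as in Proposition~\ref{pro:flop}, set
\[
\varepsilon=\frac{2-\kappa}{4},\qquad
\tau_0=\max\big(\tau_1,\ 2\artanh(\kappa/2),\ \log(1/\varepsilon)\big).
\]
Let $f$ be loxodromic with $\tau:=\tau(f)>\tau_0$. If the axis crosses no wall, Theorem~\ref{mthm:hyperbolic} follows from Lemma~\ref{lem:nowall} and Theorem~\ref{mthm:rigidity}. So we assume that there are crossings.

The crossing times form an $L$-periodic subset of $\R$, with gaps at least $\tau$. Let $m$ be their number per period, so that $m\tau\leq L$. Set
\begin{equation}\label{eq:mu}
\mu=\lambda\,\varepsilon^m\geq\lambda^{1-\tau_0/\tau}.
\end{equation}
After rescaling $\theta^\pm$, we may assume that $t=0$ is halfway between two consecutive crossing times.

Since $\tau>0$, the axis is contained in no wall. By (H2) and (H3), each of its points that is not a crossing point is ample on some model. It follows that each crossing point is a flop point of radius $\tau$.

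\subsection{Growth of curve classes}

\begin{lem}\label{lem:growth}
Let $\gamma$ be a product of $2n-1$ nef classes in $\cN$, and let $H(t)=\gamma\cdot A_t$. Then for every $k\geq1$,
\[
H(kL)+H(-kL)\geq\varepsilon\,\mu^k\,H(0).
\]
\end{lem}

\begin{proof}
We may assume that $H(0)>0$. By Lemma~\ref{lem:concave}, $H$ is then positive and continuous, and $y=H'/H$ takes its values in $[-1,1]$. Between two consecutive crossings, $A_t$ is the pull-back of $\alpha_t$ from a fixed model. So $H''=H$ and $y'=1-y^2$ there.

Let $t_0$ be a crossing time and $z=\alpha_{t_0}$. Choose the sign of the wall class $\ell$ so that the axis goes from $X^-$ to $X^+$. The unit tangent vector of the axis at $z$ is $c\nu+\beta$, with $0<c\leq1$ and $\beta\in\ell^\perp$. By Proposition~\ref{pro:flop},
\[
H'(t_0^-)-H'(t_0^+)=c\,(\gamma\cdot E)\leq\kappa H(t_0).
\]
Thus $y$ drops by at most $\kappa$ at each crossing.

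Suppose that $y(0)\geq0$. At the first crossing, $y$ has reached at least $\tanh(\tau/2)\geq\kappa/2$. Just after it, $y\geq-\kappa/2$. The next crossing comes after a time at least $2\artanh(\kappa/2)$, so by then $y\geq\kappa/2$ again. By induction, $y\geq-\kappa/2$ on $[0,+\infty)$.

Over an interval of length $u$ in $[0,+\infty)$ with no crossing in its interior, $H$ is therefore multiplied by at least
\[
\cosh u-\frac\kappa2\sinh u\geq\varepsilon e^u .
\]
The crossings cut $[0,kL]$ into $km+1$ such intervals. Hence $H(kL)\geq\varepsilon^{km+1}\lambda^kH(0)=\varepsilon\mu^kH(0)$.

If $y(0)\leq0$, the same argument applies to $t\mapsto H(-t)$.
\end{proof}

\subsection{Proof of Theorem~\ref{mthm:hyperbolic}}
Apply Lemma~\ref{lem:growth} to $\gamma=A_{kL}^{n-1}A_{-kL}^n$. By \eqref{eq:degrees},
\[
H(kL)=d_n(2k),\qquad H(-kL)=d_{n-1}(2k).
\]
To bound $H(0)$ from below, use \eqref{eq:RKT} on the product $A_{-kL}^n$, with exponent $n-1$, and with $\xi=A_{kL}$, $\eta=A_0$, $\zeta=A_{-kL}$. This gives
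\[
d_n(k)\,d_{n-1}(2k)\leq n\,H(0)\,d_{n-1}(k).
\]
Altogether,
\[
d_n(2k)+d_{n-1}(2k)\geq\frac{\varepsilon}{n}\,\mu^k\,\frac{d_n(k)\,d_{n-1}(2k)}{d_{n-1}(k)} .
\]
Take $k$-th roots and let $k\to\infty$. Since $\lambda_{n-1}\leq\lambda_n$, we obtain $\lambda_n^2\geq\mu\,\lambda_n\lambda_{n-1}$, that is, $\lambda_n/\lambda_{n-1}\geq\mu$. Together with \eqref{eq:mu} and Lemma~\ref{lem:symmetry}, this is the stated inequality. By log-concavity, $\lambda_n$ is then strictly larger than every other dynamical degree. \qed

\subsection{Proof of the Corollary}
In Picard number two, $\Hyp$ is a line and the walls are points. Suppose that $\tau(f)\leq\tau_0$ for some loxodromic $f$. Then there are two non-proportional wall classes $\ell$ and $\ell'$ whose walls are at distance at most $\tau_0$. Hence
\[
|q(\ell)|\leq R,\qquad |q(\ell')|\leq R,\qquad |q(\ell,\ell')|\leq R\cosh\tau_0 .
\]
So there are finitely many possibilities for the lattice $\Z\ell\oplus\Z\ell'$, and finitely many for its integral overlattice $\NS(X)$. For every other Picard lattice, Theorem~\ref{mthm:hyperbolic} applies to all loxodromic maps. The Zariski density of periodic points follows from \cite[Thm.~7.1]{Xie}. \qed

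\section{Examples}\label{sec:examples}

\begin{pro}
For every $n\geq2$ there are projective manifolds of type $\mathrm{K3}^{[n]}$, with infinitely many distinct Picard lattices, that carry a birational transformation $f$ with
\[
\lambda_{n-1}(f)<\lambda_n(f)<\lambda_1(f)^n .
\]
\end{pro}

\begin{proof}
The lattice of this deformation type is $U^{3}\oplus E_8(-1)^{2}\oplus\Z\delta$, with $q(\delta)=2-2n$. Take a vector $c$ of square $-2$ in one copy of $E_8(-1)$, and put $\ell=2c-\delta$. Then $q(\ell)=-2(n+3)$. When $c$ is the class of a smooth rational curve $C$ on a K3 surface, $\ell$ is proportional to the dual of a line in the Lagrangian subvariety $C^{[n]}\simeq\PP^n$ of the Hilbert scheme. This is a wall class \cite{HT-rays,BM}.

Let $j$ be a positive integer that is not a square, and let $h$ be a primitive vector of square $2(n+3)j$ in one copy of $U$. The sublattice $\Z h\oplus\Z\ell$ is primitive. By the surjectivity of the period map and the projectivity criterion \cite{Huybrechts}, it is the N\'eron--Severi group of a projective manifold $X$ of type $\mathrm{K3}^{[n]}$. By (H3), $\ell$ is a wall class of $X$.

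The quadratic form on $\NS(X)$ is $2(n+3)(jx^2-y^2)$. It represents neither $-2$ nor $2-2n$, so $X$ contains no prime divisor of negative square \cite{Markman-prime}. By \cite[\S6]{Markman-survey}, it follows that $\Mov=\Pos$ and that the image of $\Bir(X)$ has finite index in the isometry group of $\NS(X)$. This group is infinite, by Pell's equation. So there is a loxodromic $f\in\Bir(X)$.

Its axis is the whole line $\Hyp$, which crosses the wall $\ell^\perp$. By Lemma~\ref{lem:nowall} and Theorem~\ref{mthm:rigidity}, $\lambda_n(f)<\lambda_1(f)^n$. The discriminant of $\NS(X)$ tends to infinity with $j$, so the Corollary gives $\lambda_{n-1}(f)<\lambda_n(f)$ for all large $j$.
\end{proof}

\end{document}
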